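\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand\e{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\sym{\operatorname{sym}}
\newcommand\cof{\operatorname{cof}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dv{\operatorname{div}}
\newcommand\SO{\operatorname{SO}(3)}
\newcommand\II{{\operatorname{I\!I}}}
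\newcommand\id{\operatorname{id}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1. }}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\def\iso{{\mathrm{iso}}}
\def\OmegaT{\Omega_{\mathrm{top}}}
\def\Eel{\mathcal E_{\mathrm{el}}}

\begin{document}

\begin{center}
\LARGE Sharp growth conditions in the bending theory\\ for nematic LCE plates
\bigskip

\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider thin bilayer plates whose top layer is a nematic liquid crystal elastomer. Bartels, Griehl, Neukamm, Padilla-Garza and Palus derived a bending model with a surface Oseen--Frank energy as a $\Gamma$-limit, assuming that the stored energy $W(F)$ dominates $|F|^q+(\det F)^{-q/2}$ for some $q>4$. We determine how much growth is needed. For stored energies of Ogden type, their theorem holds if and only if $1+W(F)\geq c|F|^2/\det F$ for some $c>0$, or $\int_1^\infty t^{-3}\sqrt{W(\diag(t,t,t^{-2}))}\dd t=\infty$. In all other cases the $\Gamma$-limit still exists, but the Oseen--Frank energy disappears from it completely. Thus the model is valid for compressible Mooney--Rivlin materials, and it is not the limit for compressible neo-Hookean materials. If the deformations are restricted to $W^{1,4}$, the growth hypothesis can be dropped, and the exponent $4$ is optimal. The proofs rest on a Poincar\'e inequality for the pulled-back Dirichlet energy and on a Cantor-type construction of insulating walls.
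\smallskip

\textbf{MSC-2020:} 74B20; 76A15; 74K20; 49J45.
\end{abstract}

\tableofcontents

\section{Introduction}
A nematic liquid crystal elastomer (LCE) is a rubber with an orientational order, which is described by a unit vector field, the director. Its energy consists of an elastic part and of the Oseen--Frank energy, which measures the gradient of the director in the deformed body. A thin LCE film bonded to a passive film bends spontaneously. Bartels, Griehl, Neukamm, Padilla-Garza and Palus \cite{BGNPP} derived a two-dimensional theory for such bilayers in which the director remains a free variable.
\smallskip

Let $S\subseteq\R^2$ be the mid-surface, $h$ the thickness, $\Omega:=S\times(-\frac12,\frac12)$ and $\OmegaT:=S\times(0,\frac12)$. For $y\in H^1(\Omega;\R^3)$ and $n\in H^1(\OmegaT;\Sp)$, the rescaled energy of \cite{BGNPP} is $\mathcal E_h:=\mathcal W_h+\bar\e^2\mathcal F_h$, where
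\begin{equation}\label{eq:energy}
\begin{aligned}
\mathcal W_h(y,n)&:=\frac1{h^2}\int_\Omega W\big(x_3,P_h(n)\nabla_hy\big)\dd x,\\
\mathcal F_h(y,n)&:=\int_{\OmegaT}|\nabla_hn(\nabla_hy)^{-1}|^2\det\nabla_hy\dd x,
\end{aligned}
\end{equation}
and $P_h(n)=I+O(h)$ describes the nematic-elastic coupling. Their main result \cite[Theorem~2.3]{BGNPP} says that $\mathcal E_h$ $\Gamma$-converges, with compactness, to
\[
\mathcal E(y,n)=\Eel(y,n)+\frac{\bar\e^2}2\int_S|\nabla'n|^2\dd x',
\]
where $\Eel$ is a bending energy with a director-dependent spontaneous curvature. Besides the usual hypotheses of plate theory, the theorem requires
\begin{equation}\label{eq:W4}
W(x_3,F)\geq c\max\{|F|^q,(\det F)^{-q/2}\}-C\qquad\text{for some }q>4.
\end{equation}
This excludes the most common laws for rubber, among them the Mooney--Rivlin law and the neo-Hookean law that underlies the molecular theory of LCE \cite{WT}. Since $\mathcal E$ depends only on the Hessian of $W$ at the identity, one might expect \eqref{eq:W4} to be removable. We show that it is not, and we identify what should replace it.
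\smallskip

The results are as follows. By Theorem~\ref{T1}, each of the two conditions
\[
W(x_3,F)\geq c\,\frac{|F|^2}{\det F}-C,\qquad\qquad W(x_3,F)\geq c\,|\cof F|^2-C
\]
is sufficient on its own. The second one asks for no blow-up as $\det F\to0$, and it can be weakened to an integral condition. Neither is needed if each deformation belongs to $W^{1,4}$, even without any bound on the norms. Theorem~\ref{T2} gives the converse for energies of Ogden type, which are comparable to $A(|F|)+B(|\cof F|)+g(\det F)$. For these, $\mathcal E$ is the $\Gamma$-limit if and only if the top layer satisfies
\begin{equation}\label{eq:criterion}
\inf_{\det F>0}\frac{(1+W(x_3,F))\det F}{|F|^2}>0\qquad\text{or}\qquad\int_1^\infty\sqrt{W\big(x_3,\diag(t,t,t^{-2})\big)}\,\frac{\mathrm dt}{t^3}=\infty .
\end{equation}
There is no intermediate regime: if \eqref{eq:criterion} fails, the $\Gamma$-limit is $\Eel$ alone, and every measurable director field is admissible. For power laws $|F|^q+|\cof F|^r+(\det F)^{-s}$ the criterion reads
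\begin{equation}\label{eq:powers}
q\geq4\qquad\text{or}\qquad r\geq2\qquad\text{or}\qquad\frac2q+\frac1s\leq1 .
\end{equation}
For energies that are not of Ogden type we prove sufficiency only.
\smallskip

We now relate these results to earlier work. In \cite{BGNPP}, condition \eqref{eq:W4} and H\"older's inequality bound $\nabla_hn_h$ in some $L^p$ with $p>1$. The rod theory \cite{BGKN} has the same hypothesis. Our first sufficient condition is merely the endpoint $p=1$ of that argument. Under the second one no such bound is available. We replace it by a Poincar\'e inequality whose error term is the elastic energy (Proposition~\ref{P:poincare}). It combines the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} with the divergence identities for the cofactor that are familiar from \cite{Sverak,MQY}. For magnetoelastic plates, whose exchange energy has the same form as the Oseen--Frank term, Bresciani and Kru\v z\'ik \cite{BK} obtain compactness under $p$-growth with $p>3$ and a blow-up in the determinant. They work at energies $h^\beta$ with $\beta>\max\{6,p\}$, far below the bending regime. The analysis of the elastic part $\mathcal W_h$ is not new, and we take it from \cite{FJM,BGNPP}.

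Integral conditions under which pointwise and distributional Jacobians agree go back to \cite{IS,Greco,KKMOZ}, and Lemma~\ref{L:piola} is a variant of these results. The counterexample uses nested cubes in the manner of Ponomarev \cite{Pon}. It contains a divergence-free field and a gradient that are orthogonal almost everywhere and interact through a Cantor set. This mechanism is known from the Lavrentiev examples of Zhikov \cite{Zhikov} and of Balci, Diening and Surnachev \cite{BDS}. Here the field must in addition be a row of the cofactor of a volume-preserving homeomorphism, and the Oseen--Frank energy must be finite. We achieve this with overlapping tiles, arranged like shingles. Other Lavrentiev phenomena in elasticity are found in \cite{AKM,BHMR}.

\paragraph{Structure of the paper.}
Section~\ref{S:setup} contains the assumptions and the main results. In Section~\ref{S:examples} we evaluate the criterion for standard material laws. The proofs are collected in Section~\ref{S:proofs}.

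\paragraph{Notation.}
We follow \cite{BGNPP}, and we quote its results with the numbering of the arXiv version.
\begin{itemize}
\item $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $\nabla_h=(\nabla',\frac1h\partial_3)$, $Y=(-\frac12,\frac12)^3$ and $\T^2=\R^2/\Z^2$.
\item $H^2_\iso(S;\R^3)$ consists of all $y\in H^2(S;\R^3)$ with $\nabla'y^\top\nabla'y=I$. For such $y$ we put $b_y=\partial_1y\wedge\partial_2y$, $R_y=(\nabla'y,b_y)$ and $\II_y=\nabla'y^\top\nabla'b_y$.
\item $\iota(M)$ is the $2\times2$ matrix $M$ extended by a zero third row and column.
\item $|\cdot|$ is the Frobenius norm. Recall that $(\cof F)F^\top=(\det F)I$, $|\cof F|\leq|F|^2$ and $|\det F|\leq|\cof F|^{3/2}$.
\end{itemize}

\section{Setup and statement of the main results}\label{S:setup}

\subsection{The three-dimensional model and the limiting energies}
Throughout, $S$ is a bounded Lipschitz domain. For the upper bounds we use a construction from \cite{BGNPP}, and there we also assume, as that paper does, that
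\begin{equation}\label{ass:domain}
S\text{ is convex and its boundary is piecewise }C^1.
\end{equation}
Fix $\bar\e>0$ and $\bar r\in\R$, and let $h$ be so small that $|h\bar r|<1$. In \eqref{eq:energy} we have $P_h(n):=I$ in the bottom layer, and in the top layer
\[
P_h(n):=L_h(n)^{-\frac12},\qquad L_h(n):=(1+h\bar r)^{-\frac13}(I+h\bar r\,n\otimes n).
\]
Note that $\det P_h(n)=1$. We set $\mathcal E_h(y,n):=\infty$ unless $\det\nabla_hy>0$ a.e. The next assumption is \cite[Assumption~2.1]{BGNPP} without \eqref{eq:W4}.

\begin{assumption}[Stored energy function]\label{ass:W}
$W:(-\frac12,\frac12)\times\R^{3\times3}\to[0,\infty]$ is a Borel function with $W(x_3,F)=\infty$ for $\det F\leq0$. Uniformly in $x_3$ it satisfies:
\begin{enumerate}[label=(W\arabic*)]
\item $W(x_3,RF)=W(x_3,F)$ for $R\in\SO$;
\item $W(x_3,F)\geq c\dist^2(F,\SO)$ for all $F$, and $W(x_3,F)\leq C\dist^2(F,\SO)$ for $F$ near $\SO$;
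\item $W(x_3,I+G)=Q(x_3,G)+o(|G|^2)$ as $G\to0$, with a quadratic form $Q(x_3,\cdot)$.
\end{enumerate}
\end{assumption}

The form $Q(x_3,G)$ is then comparable to $|\sym G|^2$. We need two classes of limits,
\[
\mathcal A_2:=H^2_\iso(S;\R^3)\times H^1(S;\Sp)\ \subseteq\ \mathcal A_0:=H^2_\iso(S;\R^3)\times L^2(\OmegaT;\Sp).
\]
For $(y,n)\in\mathcal A_0$ let $\Pi_{y,n}:=\mathbf 1(x_3>0)\frac{\bar r}2\big(\frac13I-R_y^\top n\otimes R_y^\top n\big)$ and
\begin{equation}\label{eq:Eel}
\Eel(y,n):=\min_{M,d}\int_\Omega Q\big(x_3,\iota(x_3\II_y+M)+\sym(d\otimes e_3)+\Pi_{y,n}\big)\dd x,
\end{equation}
where $M\in L^2(S;\R^{2\times2}_{\sym})$ and $d\in L^2(\Omega;\R^3)$. On $\mathcal A_2$ this is the elastic energy of \cite{BGNPP}, by Lemma~4.3 there. For $(y,n)\in\mathcal A_2$ we put $\mathcal E(y,n):=\Eel(y,n)+\frac{\bar\e^2}2\int_S|\nabla'n|^2$.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence under weak growth conditions}

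\begin{definition}[Regular deformations]\label{D:regular}
A \emph{divergent weight} is a nonincreasing function $\omega:[0,\infty)\to(0,\infty)$ with $\int_1^\infty\omega(t)\frac{\mathrm dt}t=\infty$. A map $u\in H^1(O;\R^3)$ on a bounded open set $O\subseteq\R^3$ is \emph{regular} if $\det\nabla u>0$ a.e.\ and $V:=\cof\nabla u$ satisfies $V\in L^{3/2}(O)$ and $|V|\,\omega(|V|)\in L^2(O)$ for some divergent weight $\omega$.
\end{definition}

An orientation-preserving map is regular if its cofactor is in $L^2$, in particular if it belongs to $W^{1,4}$. If $\omega$ is a divergent weight, so is $\omega(K\,\cdot)$ for $K>0$. Hence the conditions on $V$ are unaffected when $|V|$ is replaced by a comparable function, and regularity is preserved by rescaling the variables.

\begin{theorem}[$\Gamma$-convergence]\label{T1}
Let Assumption~\ref{ass:W} hold and let $(y_h,n_h)\subseteq H^1(\Omega;\R^3)\times H^1(\OmegaT;\Sp)$. In (a) and (b) suppose that at least one of the following conditions is satisfied, where the inequalities are required for $x_3>0$ and $\det F>0$:
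\begin{enumerate}[label=(G\arabic*)]
\item $W(x_3,F)\geq c|F|^2/\det F-C$ for some $c,C>0$;
\item $W(x_3,F)\geq|\cof F|^2\omega(|\cof F|)^2-C$ for some $C>0$ and some divergent weight $\omega$ with $\inf_{t\geq1}t^{1/4}\omega(t)>0$;
\item each $y_h$ is regular on $\OmegaT$ (no uniformity in $h$ is assumed).
\end{enumerate}
\begin{enumerate}[(a)]
\item (Compactness). If $\limsup_{h\to0}\mathcal E_h(y_h,n_h)<\infty$, there are $(y,n)\in\mathcal A_2$ and $d\in L^2(\OmegaT;\R^3)$ such that along a subsequence
\begin{alignat}{2}
(y_h-{\textstyle\fint_\Omega}y_h,\nabla_hy_h)&\to(y,R_y)&\qquad&\text{in }L^2(\Omega),\label{eq:c1}\\
n_h&\to n&&\text{in }L^2(\OmegaT),\label{eq:c2}\\
\sqrt{\det\nabla_hy_h}\;\nabla_hn_h(\nabla_hy_h)^{-1}&\wto(\nabla'n,d)R_y^\top&&\text{weakly in }L^2(\OmegaT).\label{eq:c3}
\end{alignat}
Under (G1) we also have $\nabla_hn_h\wto(\nabla'n,d)$ weakly in $L^1(\OmegaT)$.
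\item (Lower bound). If $(y_h,n_h)\to(y,n)\in\mathcal A_2$ in $L^2$, then $\liminf_{h\to0}\mathcal E_h(y_h,n_h)\geq\mathcal E(y,n)$.
\item (Upper bound). Assume \eqref{ass:domain}. For every $(y,n)\in\mathcal A_2$ there are $y_h\in C^\infty(\overline\Omega;\R^3)$ with $y_h\to y$ in $L^2$ and $\mathcal E_h(y_h,n)\to\mathcal E(y,n)$.
\end{enumerate}
\end{theorem}
(See Section~\ref{S:proofT1} for the proof.)\medskip

Part (c) is due to \cite{BGNPP} and is included to complete the statement. Condition \eqref{eq:W4} implies both (G1) and (G2), and its $L^p$-bound upgrades the weak $L^1$-convergence. Thus Theorem~\ref{T1} contains \cite[Theorem~2.3]{BGNPP}. The cases (G2) and (G3) depend on the following estimate, in which regularity enters only qualitatively.

\begin{proposition}[Poincar\'e inequality]\label{P:poincare}
Let $u$ be regular on $Y$ and let $m\in H^1(Y)$ with $|m|\leq1$. Put $F:=\nabla u$, $J:=\det F$ and
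\[
\mathsf e:=\int_Y|F^{-\top}\nabla m|^2J+\dist^2(F,\SO)\dd x .
\]
Then, with a universal constant $C$,
\begin{equation}\label{eq:poincare}
\int_Y\Big|m-\fint_Ym\Big|^2\leq C\,\mathsf e .
\end{equation}
Moreover, for $\phi\in C_c^\infty(Y)$ there is $C_\phi$, depending only on $\phi$, such that
\begin{equation}\label{eq:ident}
\Big|\int_Y\phi\,(\sqrt J-1)\nabla m\Big|\leq C_\phi\,(\mathsf e+\mathsf e^{3/4}).
\end{equation}
\end{proposition}
(See Section~\ref{S:proofP} for the proof.)

\subsection{The dichotomy for energies of Ogden type}
We say that $A:[0,\infty)\to[0,\infty)$ has \emph{regular growth} if it is nondecreasing and, for every $p>0$, the function $t^{-p}A(t)$ is monotone for large $t$. This covers $A=0$, powers, and powers with logarithmic corrections.

\begin{definition}[Ogden type]\label{D:ogden}
$W$ is \emph{of Ogden type} if for $x_3>0$ and $\det F>0$,
\[
C^{-1}w(F)\leq1+W(x_3,F)\leq Cw(F),\qquad w(F):=1+A(|F|)+B(|\cof F|)+g(\det F).
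\]
Here $A$ and $B$ have regular growth, $A(t)\geq t^2$ for $t\geq1$, and $g:(0,\infty)\to[0,\infty)$ is locally bounded and nonincreasing near $0$.
\end{definition}

For such $W$ the two alternatives in \eqref{eq:criterion} are equivalent to
\[
\text{(C1)}\quad\inf_{\det F>0}\frac{w(F)\det F}{|F|^2}>0,\qquad\qquad\text{(C2)}\quad\int_1^\infty\sqrt{A(t)+B(t^2)}\,\frac{\mathrm dt}{t^3}=\infty .
\]
For (C2), note that $F=\diag(t,t,t^{-2})$ satisfies $t\leq|F|\leq2t$ and $t^2\leq|\cof F|\leq(2t)^2$.

\begin{theorem}[Dichotomy]\label{T2}
Let $W$ satisfy Assumption~\ref{ass:W} and be of Ogden type. If (C1) or (C2) holds, then (G1) or (G2) holds, so that Theorem~\ref{T1} applies to all sequences. If both (C1) and (C2) fail, then the following statements are true.
\begin{enumerate}[(a)]
\item (Failure of Theorem~\ref{T1}). Let $y_0(x'):=(x',0)$. There is a constant $C$ such that for every $n\in L^2(\OmegaT;\Sp)$ there is a sequence $(y_h,n_h)\to(y_0,n)$ in $L^2$ with $\limsup_{h\to0}\mathcal E_h(y_h,n_h)\leq C$. Hence the conclusions (a) and (b) of Theorem~\ref{T1} are both false.
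\item (Lower bound). If $(y_h,n_h)\to(y,n)$ in $L^2$ and $\liminf_{h\to0}\mathcal E_h(y_h,n_h)$ is finite, then $(y,n)\in\mathcal A_0$ and this lower limit is at least $\Eel(y,n)$.
\item (Upper bound). Assume \eqref{ass:domain}. For every $(y,n)\in\mathcal A_0$ there is a sequence $(y_h,n_h)\to(y,n)$ in $L^2$ with $\mathcal E_h(y_h,n_h)\to\Eel(y,n)$.
\end{enumerate}
In (a) and (c) we have $n_h\in H^1(\OmegaT;\Sp)$, and $y_h$ is a smooth deformation composed with a homeomorphism of $\overline\Omega$. The latter is the identity near $\partial\Omega$ and belongs to $W^{1,p}$ for all $p<4$.
\end{theorem}
(See Section~\ref{S:proofT2} for the proof.)\medskip

The Oseen--Frank energy is in fact lost already at fixed thickness:

\begin{proposition}[Insulating walls]\label{P:walls}
Let $W$ be of Ogden type and let (C1) and (C2) fail. Fix $h$, a map $y\in C^1(\overline\Omega;\R^3)$ with $\det\nabla_hy>0$ on $\overline\Omega$, a field $n\in L^2(\OmegaT;\Sp)$, and $\delta>0$. Then there are a compact set $Z\subseteq\OmegaT$, a field $\tilde n\in H^1(\OmegaT;\Sp)$ and a homeomorphism $\Psi\in\bigcap_{p<4}W^{1,p}$ of $\overline\Omega$ with $\Psi=\id$ outside $Z$, such that $\tilde y:=y\circ\Psi$ has positive Jacobian a.e.\ and
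\[
|Z|+\|\tilde n-n\|_{L^2}+\int_ZW\big(x_3,P_h(\tilde n)\nabla_h\tilde y\big)\dd x+\mathcal F_h(\tilde y,\tilde n)\leq\delta .
\]
\end{proposition}
(See Sections~\ref{S:block} and \ref{S:walls} for the proof.)

\section{Exploration of material laws}\label{S:examples}

\begin{example}[Power laws]
Let $A(t)=t^q$, $B(t)=t^r$, and $g(J)=J^{-s}$ for $J\leq1$, where $q\geq2$ and $r,s\geq0$. Then (C2) means $q\geq4$ or $r\geq2$. If $\frac2q+\frac1s\leq1$, Young's inequality gives (C1). If $\frac2q+\frac1s>1$ and $r<2$, then (C1) fails along $\diag(\lambda,1,\lambda^{-1-q/s})$ as $\lambda\to\infty$; for $s=0$ use $\diag(1,1,\lambda^{-1})$. This proves \eqref{eq:powers}. In particular, \eqref{eq:W4} suffices for $q=4$ and for no smaller $q$. A counterexample for $2<q<4$ is
\[
W(F)=\dist^2(F,\SO)+\dist^q(F,\SO)+\big((\det F)^{-q/4}-1\big)^2 .
\]
\end{example}

\begin{example}[Neo-Hookean and Mooney--Rivlin materials]
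Let $a>0$, $b\geq0$, and let $f:(0,\infty)\to[0,\infty)$ be smooth and convex with $f(1)=0$. For $J=\det F>0$ put
\[
W(F)=a\big(|F|^2-3-2\log J\big)+b\big(|\cof F|^2-3-4\log J\big)+f(J).
\]
Assumption~\ref{ass:W} holds because $t^2-1-2\log t\geq(t-1)^2$. If $b>0$, the $\Gamma$-limit is $\mathcal E$. If $b=0$, both (C1) and (C2) fail, and the $\Gamma$-limit is $\Eel$, however fast $f$ blows up. For (C1), take $F=\diag(\lambda,1,J/\lambda)$ and let first $\lambda\to\infty$ and then $J\to0$.
\end{example}

\begin{example}[The borderline]
Let $A(t)=t^4(\log t)^{-a}$ for large $t$, let $B=0$ and $g=|\log|$. Then the Oseen--Frank energy survives if and only if $a\leq2$.
\end{example}

\begin{remark}[Lavrentiev phenomenon]
Assume \eqref{ass:domain}. By (G3), the restriction of $\mathcal E_h$ to deformations in $W^{1,4}$ $\Gamma$-converges to $\mathcal E$ for \emph{every} $W$ as in Assumption~\ref{ass:W}. In the degenerate case of Theorem~\ref{T2}, the restriction to $W^{1,p}$ with $2\leq p<4$ $\Gamma$-converges to $\Eel$ instead. Neither cavitation nor interpenetration is responsible. The reason is that an $H^1$-director need not remain weakly differentiable when it is transported to the deformed body. Thus Theorem~\ref{T2} concerns the pulled-back functional \eqref{eq:energy}. It makes no claim about models that impose Sobolev regularity in the deformed configuration, such as \cite{BD,BHM}.
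\end{remark}

\section{Proofs}\label{S:proofs}
Section~\ref{S:elastic} recalls what is known about $\mathcal W_h$. Sections~\ref{S:proofP} and \ref{S:proofT1} prove the positive results, and Sections~\ref{S:block}--\ref{S:proofT2} prove their optimality.

\subsection{The elastic energy: auxiliary results}\label{S:elastic}

\begin{lemma}[\cite{FJM,BGNPP}]\label{L:elastic}
Let Assumption~\ref{ass:W} hold and let $n_h:\OmegaT\to\Sp$ be measurable.
\begin{enumerate}[(a)]
\item If $\mathcal W_h(y_h,n_h)\leq C$, then $\int_\Omega\dist^2(\nabla_hy_h,\SO)\leq Ch^2$, and \eqref{eq:c1} holds along a subsequence with some $y\in H^2_\iso(S;\R^3)$.
\item If $(y_h,n_h)\to(y,n)\in\mathcal A_0$ in $L^2$, then $\liminf_{h\to0}\mathcal W_h(y_h,n_h)\geq\Eel(y,n)$.
\item Assume \eqref{ass:domain} and let $(y,n)\in\mathcal A_0$. There are $y_h\in C^\infty(\overline\Omega;\R^3)$ such that $y_h\to y$ in $L^2$, $\dist(\nabla_hy_h,\SO)\to0$ uniformly, and $\mathcal W_h(y_h,n_h)\to\Eel(y,n)$ whenever $n_h\to n$ in $L^2$.
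\end{enumerate}
\end{lemma}

\begin{proof}
We review the argument to show that it uses neither \eqref{eq:W4} nor any regularity of $n$.

\step{1 -- Proof of (a) and (b)}
Uniformly in $n$ we have $P_h(n)=I+h\mathbf 1(x_3>0)\frac{\bar r}2(\frac13I-n\otimes n)+O(h^2)$. So (a) follows from (W2) and \cite[Theorem~4.1]{FJM}. Let $\nabla_hy_h=R_h(I+hE_h)$ be the polar decomposition. By (W1),
\[
W(x_3,P_h(n_h)\nabla_hy_h)=W(x_3,I+hK_h),\qquad K_h:=E_h+R_h^\top\frac{P_h(n_h)-I}h\nabla_hy_h .
\]
If $\nabla_hy_h\to R_y$ and $n_h\to n$ in $L^2$, then $K_h-E_h\to\Pi_{y,n}$ in $L^2$. For (b) we may assume bounded energy. By \cite{FJM}, in the form of \cite[Lemma~4.2]{BGNPP}, a subsequence of $E_h$ converges weakly in $L^2$ to $\iota(x_3\II_y+M)+\sym(d\otimes e_3)$ for some $M,d$ admissible in \eqref{eq:Eel}. Now apply (W3) on $\{|K_h|\leq h^{-1/2}\}$ and use the convexity of $Q$.

\step{2 -- Proof of (c)}
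We use the following case of \cite[Proposition~4.4]{BGNPP}. Let $y\in H^2_\iso\cap C^\infty(\overline S;\R^3)$ be such that $S\cap\partial\{\II_y=0\}$ is a null set, let $M\in L^\infty(S;\R^{2\times2}_{\sym})$ and $d\in L^2(\Omega;\R^3)$. Then there are $y_h\in C^\infty(\overline\Omega;\R^3)$ with $(y_h,\nabla_hy_h)\to(y,R_y)$ uniformly and
\begin{equation}\label{eq:strain}
E_h\to\iota(x_3\II_y+M)+\sym(d\otimes e_3)\qquad\text{in }L^2(\Omega).
\end{equation}
By Step~3 these $y$ are dense in $H^2_\iso(S;\R^3)$. For general $y$ and the minimizers $M,d$ of \eqref{eq:Eel}, a diagonal argument therefore gives smooth $y_h$ with \eqref{eq:strain}, $(y_h,\nabla_hy_h)\to(y,R_y)$ in $L^2$, and $\dist(\nabla_hy_h,\SO)\to0$ uniformly. Then $K_h$ converges in $L^2$ and $hK_h\to0$ uniformly, and (W3) yields (c).

\step{3 -- Density}
The null set condition is treated as automatic in \cite[Lemma~4.7]{BGNPP}. It fails for a cylinder whose curvature vanishes exactly on a Cantor set of positive measure, so we supply an approximation. By \cite{Pakzad} we may assume that $y\in C^\infty(\overline S;\R^3)$. By Fubini's theorem there is $e\in\Sp$ such that $f:=b_y\cdot e$ satisfies $\nabla'f\neq0$ a.e.\ on $\{\II_y\neq0\}$. The critical values of $f$ on $\overline S$ form a compact null set $\Sigma$, by Sard's theorem. Choose $\zeta_k\in C^\infty(\R;[0,1])$ with $\zeta_k\to1$ outside $\Sigma$, such that $\{\zeta_k=0\}$ is a finite union of intervals that contains $\Sigma$ in its interior. Put $\II_k:=\zeta_k(f)\II_y$.

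The matrix $\II_y$ has rank at most one, and $\nabla'f=\II_y\nabla'y^\top e$ lies in its range. Hence $\det\II_k=0$ and $\operatorname{curl}\II_k=0$. By Bonnet's theorem, $\II_k=\II_{y_k}$ for an isometry $y_k\in C^\infty(\overline S;\R^3)$ that agrees with $y$ to first order at a fixed point. Since $\nabla'f=0$ a.e.\ on $f^{-1}(\Sigma)$, we have $\II_k\to\II_y$ boundedly a.e. The frames $R_{y_k}$ are equi-Lipschitz and solve the linear Gauss--Weingarten system. Thus they converge uniformly to $R_y$, and $y_k\to y$ in $H^2$. Finally, $\{\II_k=0\}=\{\zeta_k(f)=0\}$, and the boundary of this set in $S$ lies in finitely many regular level sets of $f$.
\end{proof}

\subsection{The Poincar\'e inequality: proof of Proposition~\ref{P:poincare}}\label{S:proofP}
We need three standard tools on the cube $Y$. All constants are universal.
\begin{itemize}
\item \emph{Rigidity} \cite[Theorem~3.1]{FJM}. For $u\in H^1(Y;\R^3)$ there is $R\in\SO$ with $\|\nabla u-R\|_{L^2}\leq C\|\dist(\nabla u,\SO)\|_{L^2}$.
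\item \emph{Lipschitz truncation} \cite{AF,DMS}. Let $\zeta\in H^1_0(Y)$, and let $f$ be the Hardy--Littlewood maximal function of $|\nabla\zeta|\mathbf 1_Y$. For $\lambda>0$ there is $\zeta_\lambda\in W^{1,\infty}_0(Y)$ with $|\nabla\zeta_\lambda|\leq C\lambda$ and $\nabla\zeta_\lambda=\nabla\zeta$ a.e.\ on $\{f\leq\lambda\}$.
\item \emph{Bogovski\u\i's operator} \cite{Bog}. For $\rho\in L^4(Y)$ with mean zero there is $v\in W^{1,4}_0(Y;\R^3)$ with $\dv v=\rho$ and $\|\nabla v\|_{L^p}\leq C\|\rho\|_{L^p}$ for both $p=2$ and $p=4$.
\end{itemize}

\begin{lemma}[Piola identity]\label{L:piola}
Let $u$ be regular on $Y$ and $V:=\cof\nabla u$. If $\zeta\in H^1_0(Y)$ and $V\nabla\zeta\in L^1(Y)$, then $\int_YV\nabla\zeta=0$.
\end{lemma}

\begin{proof}
The identity holds for the Lipschitz functions $\zeta_\lambda$, as one sees by approximating $u$ in $H^1$ by smooth maps. Put $I(\lambda):=\int_{\{f>\lambda\}}|V|\omega(|V|)$. Distinguishing whether $|V|>\lambda^2$ or not, we get
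\[
\Big|\int_{\{f\leq\lambda\}}V\nabla\zeta\Big|\leq C\lambda\int_{\{f>\lambda\}}|V|\leq C\int_{\{|V|>\lambda^2\}}|V|^{3/2}+C\frac\lambda{\omega(\lambda^2)}I(\lambda).
\]
As $\lambda\to\infty$, the left-hand side tends to $|\int_YV\nabla\zeta|$ and the first term on the right tends to $0$. Moreover, $\int_1^\infty I(\lambda)\dd\lambda\leq\int_Yf|V|\omega(|V|)<\infty$, whereas $\int_1^\infty\omega(\lambda^2)\frac{\mathrm d\lambda}\lambda=\infty$. So the last term tends to $0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:poincare}]
We may assume $\mathsf e<\infty$. After composing $u$ with a rigid motion and subtracting the mean of $m$, we have
\[
\int_Y|F-I|^2+|u-x|^2\leq C\mathsf e,\qquad\int_Ym=0,\qquad|m|\leq2 .
\]
Put $a:=\|m\|_{L^2}$, $V:=\cof F$ and $G:=\sqrt JF^{-\top}\nabla m$. Then $\|G\|_{L^2}^2\leq\mathsf e$, $J\leq|V|^{3/2}\in L^1$, and $V\nabla m=\sqrt JG\in L^1$. Also $|V-I|\leq C(|F-I|+|F-I|^2)$. On the set $O:=\{|u|>2\}$ we have $|u-x|\geq1$, and therefore
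\begin{equation}\label{eq:far}
|O|+\int_O|V|\leq C\mathsf e .
\end{equation}
Fix a radial, radially nonincreasing $\psi\in C_c^\infty(\R^3)$ with $\psi(z)=1$ for $|z|\leq2$ and $\psi(z)=0$ for $|z|\geq3$. In Steps~1 and 2, $\phi$ is any function in $W^{1,\infty}_0(Y)$.

\step{1 -- Two estimates for the Jacobian}
Let $\Xi\in C^1(\R^3;\R^3)$ be bounded with bounded gradient. Apply Lemma~\ref{L:piola} to $\phi\,\Xi_i(u)$, take the $i$-th component and sum over $i$. Since $VF^\top=JI$, this gives
\begin{equation}\label{eq:div}
\int_Y\phi\,J\,(\dv\Xi)(u)=-\int_Y\Xi(u)\cdot V\nabla\phi .
\end{equation}
First take $\Xi(z)=(1-\psi(z))z/|z|^3$. This field vanishes for $|z|\leq2$, and $\dv\Xi=|\nabla\psi|/|z|^2\geq|\nabla\psi|/9$. With $|\phi|$ in place of $\phi$, \eqref{eq:div} and \eqref{eq:far} yield
\begin{equation}\label{eq:J1}
\int_Y|\phi|\,J\,|(\nabla\psi)(u)|\leq C\|\nabla\phi\|_{L^\infty}\,\mathsf e .
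\end{equation}
Next take $\Xi(z)=e_1\int_0^{z_1}\psi(t,z_2,z_3)^2\dd t$. Then $\dv\Xi=\psi^2$, and $\Xi(x)=x_1e_1$ on $Y$. Hence $|V^\top\Xi(u)-x_1e_1|\leq C(|V-I|+|u-x|)$, and \eqref{eq:div} yields
\begin{equation}\label{eq:J2}
\Big|\int_Y\phi\,\big(\psi(u)^2J-1\big)\Big|\leq C\big(\|\nabla\phi\|_{L^2}\,\mathsf e^{1/2}+\|\nabla\phi\|_{L^\infty}\,\mathsf e\big).
\end{equation}

\step{2 -- Integration by parts}
Lemma~\ref{L:piola} applies to $\zeta=\phi\,\psi(u)\,m$ and gives
\[
\int_Ym\,\psi(u)V\nabla\phi+\int_Y\phi\,m\,J\,(\nabla\psi)(u)+\int_Y\phi\,\psi(u)\sqrt J\,G=0 .
\]
We have $|\psi(u)V-I|\leq C(\mathbf 1_O+|F-I|+|F-I|^2)$. Together with \eqref{eq:far} and \eqref{eq:J1} this shows
\begin{equation}\label{eq:ibp}
\Big|\int_Ym\nabla\phi+\int_Y\phi\,\psi(u)\sqrt J\,G\Big|\leq C\|\nabla\phi\|_{L^\infty}\big(a\,\mathsf e^{1/2}+\mathsf e\big).
\end{equation}

\step{3 -- Proof of \eqref{eq:poincare}}
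Let $v$ be the Bogovski\u\i{} solution of $\dv v=m$. Since $|m|\leq2$, we have $\|\nabla v\|_{L^2}^2+\|\nabla v\|_{L^4}^4\leq Ca^2$. By the maximal inequality, its componentwise Lipschitz truncation satisfies
\[
\|\nabla(v-v_\lambda)\|_{L^2}^2\leq C\lambda^{-2}\|\nabla v\|_{L^4}^4\leq C\lambda^{-2}a^2 .
\]
Fix a universal $\lambda\geq1$ such that $\|\dv(v-v_\lambda)\|_{L^2}\leq a/2$. Then
\[
\tfrac12a^2\leq\int_Ym\dv v_\lambda,\qquad\|v_\lambda\|_{W^{1,\infty}}\leq C,\qquad\|v_\lambda\|_{H^1}\leq Ca .
\]
Estimate \eqref{eq:J2} with $\phi=|v_\lambda|^2$ gives $\int_Y|v_\lambda|^2\psi(u)^2J\leq C(a^2+\mathsf e)$. We apply \eqref{eq:ibp} to the components of $v_\lambda$ and use the Cauchy--Schwarz inequality:
\[
a^2\leq C(a^2+\mathsf e)^{1/2}\|G\|_{L^2}+C(a\,\mathsf e^{1/2}+\mathsf e)\leq C(a\,\mathsf e^{1/2}+\mathsf e).
\]
Hence $a^2\leq C\mathsf e$.

\step{4 -- Proof of \eqref{eq:ident}}
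Put $\xi:=\psi(u)\sqrt J\geq0$. Then $1-\xi\leq C(\mathbf 1_O+|F-I|)$ and $(\xi-1)^2=(\xi^2-1)+2(1-\xi)$. By \eqref{eq:J2} applied to $\phi^2$, we get $\int_Y\phi^2(\xi-1)^2\leq C_\phi(\mathsf e^{1/2}+\mathsf e)$. Since $\sqrt J\nabla m=F^\top G$,
\[
\Big|\int_Y\phi\,(\xi G-\sqrt J\nabla m)\Big|\leq\int_Y|\phi|\big(|\xi-1|+|F-I|\big)|G|\leq C_\phi(\mathsf e^{3/4}+\mathsf e).
\]
Combine this with \eqref{eq:ibp}, Step~3 and $\int_Ym\nabla\phi=-\int_Y\phi\nabla m$.
\end{proof}

\subsection{Compactness and \texorpdfstring{$\Gamma$}{Gamma}-convergence: proof of Theorem~\ref{T1}}\label{S:proofT1}

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider a sequence with bounded energy. Write $F_h:=\nabla_hy_h$, $J_h:=\det F_h>0$ and $G_h:=\sqrt{J_h}\,\nabla_hn_hF_h^{-1}$. By Lemma~\ref{L:elastic}(a) and the bound on $\mathcal F_h$, we may assume \eqref{eq:c1} and $G_h\wto G$ in $L^2(\OmegaT)$. For (a) it suffices to show that a subsequence of $n_h$ converges in $L^2$ to a field $n$ independent of $x_3$, and that
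\begin{equation}\label{eq:goal}
\nabla'n=G\,\nabla'y\qquad\text{in }\OmegaT .
\end{equation}
Indeed, then $n\in H^1(S;\Sp)$, and \eqref{eq:c3} holds with $d:=Gb_y$.

\step{1 -- Proof of (a) under (G1)}
The set $O_h:=\OmegaT\cap\{\dist(F_h,\SO)>\frac12\}$ has measure at most $Ch^2$. By (G1),
\[
\int_{O_h}\frac{|F_h|^2}{J_h}\leq C\int_{O_h}1+W(x_3,P_h(n_h)F_h)\leq Ch^2 .
\]
The matrices $F_h/\sqrt{J_h}$ are uniformly bounded outside $O_h$ and converge to $R_y$ in measure. Hence they converge in $L^2(\OmegaT)$, and $\nabla_hn_h=G_hF_h/\sqrt{J_h}\wto GR_y$ weakly in $L^1$. The claim follows from Rellich's theorem, $|n_h|=1$, and $\|\partial_3n_h\|_{L^1}\leq Ch$.

\step{2 -- Local estimates under (G2) or (G3)}
Under (G2), finiteness of the energy implies that $y_h$ is regular on $\OmegaT$, because $|\cof(P_h(n_h)F_h)|$ is comparable to $|\cof F_h|$. So we may assume (G3). Let $S'\Subset S$ be a smooth subdomain and let $h$ be small. For $x'\in S'$ and $z\in Y$ put
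\[
T_{x'}z:=\big(x'+\tfrac h2z',\tfrac14+\tfrac12z_3\big),\qquad u:=\tfrac2h\,y_h\circ T_{x'},\qquad m:=n_h\circ T_{x'} .
\]
Then $u$ is regular on $Y$, $\nabla u=F_h\circ T_{x'}$ and $\nabla m=\frac h2(\nabla_hn_h)\circ T_{x'}$. Proposition~\ref{P:poincare} applies to each component of $m$, with $\mathsf e$ bounded by
\[
\mathsf e_h(x'):=\int_Y\Big(\tfrac{h^2}4|G_h|^2+\dist^2(F_h,\SO)\Big)\circ T_{x'}\dd z .
\]
By Fubini's theorem, $\int_{S'}\mathsf e_h\leq Ch^2$. Fix $\phi\in C_c^\infty(Y)$ with $\int_Y\phi=1$ and write $\langle f\rangle_h(x'):=\int_Y\phi\,f\circ T_{x'}\dd z$. Note that $\nabla'\langle n_h\rangle_h=\langle\nabla'n_h\rangle_h$ and $\sqrt{J_h}\,\nabla'n_h=G_h\nabla'y_h$. Integrating \eqref{eq:poincare} and \eqref{eq:ident} over $S'$, we obtain
\begin{gather}
\int_{S'}\int_Y|n_h(T_{x'}z)-\langle n_h\rangle_h(x')|^2\dd z\dd x'\leq C_\phi h^2,\label{eq:av1}\\
\big\|\nabla'\langle n_h\rangle_h-\langle G_h\nabla'y_h\rangle_h\big\|_{L^1(S')}\leq\frac{C_\phi}h\int_{S'}\big(\mathsf e_h+\mathsf e_h^{3/4}\big)\leq C_\phi h^{1/2}.\label{eq:av2}
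\end{gather}

\step{3 -- Proof of (a) under (G2) or (G3)}
We have $G_h\nabla'y_h\wto G\nabla'y$ weakly in $L^1(\OmegaT)$. By \eqref{eq:av2}, $\langle n_h\rangle_h$ is bounded in $W^{1,1}(S')$, and it is also bounded in $L^\infty$. So a subsequence converges in $L^2(S')$ to some $n$. By \eqref{eq:av1} and the continuity of translations in $L^2$, we get $n_h\to n$ in $L^2(S''\times(0,\frac12))$ for all $S''\Subset S'$. Exhausting $S$ and using $|n_h|=1$, we obtain \eqref{eq:c2} along a diagonal subsequence.

Along this subsequence, \eqref{eq:av1} gives $\langle n_h\rangle_h\to n$ for every choice of $\phi$. Passing to the limit in \eqref{eq:av2}, we find
\[
\nabla'n(x')=\int_Y\phi(z)\,(G\nabla'y)\big(x',\tfrac14+\tfrac12z_3\big)\dd z
\]
in the sense of distributions on $S$. Since $\phi$ is arbitrary with $\int_Y\phi=1$, this proves \eqref{eq:goal}.

\step{4 -- Proof of (b) and (c)}
For (b), pass to a subsequence that realizes the lower limit, which we may assume to be finite. By \eqref{eq:c3},
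\[
\liminf_{h\to0}\mathcal F_h(y_h,n_h)\geq\int_{\OmegaT}|\nabla'n|^2+|d|^2\geq\frac12\int_S|\nabla'n|^2 .
\]
Add Lemma~\ref{L:elastic}(b). For (c), take $y_h$ from Lemma~\ref{L:elastic}(c). Since $\dist(\nabla_hy_h,\SO)\to0$ uniformly, $\mathcal F_h(y_h,n)\to\frac12\int_S|\nabla'n|^2$.
\end{proof}

\subsection{A volume-preserving building block}\label{S:block}
The next lemma provides a function that rises from $0$ to $1$ across a slab, although in the deformed configuration its vertical derivative vanishes almost everywhere. By Lemma~\ref{L:piola}, the deformation cannot be regular.

\begin{lemma}[Building block]\label{L:block}
Let $\Phi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\Phi(1)=1$, $t^{-4}\Phi(t)$ nonincreasing, and $\int_1^\infty t^{-3}\sqrt{\Phi(t)}\dd t<\infty$. Then there are a homeomorphism $u\in\bigcap_{p<4}W^{1,p}_{\mathrm{loc}}$ of $\R^3$ and a function $m\in H^1_{\mathrm{loc}}(\R^3;[0,1])$ such that:
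\begin{enumerate}[(a)]
\item $u-\id$ and $m$ are $\Z^2$-periodic in $x'$; $(u,m)=(\id,0)$ for $x_3\leq0$ and $(u,m)=(\id,1)$ for $x_3\geq1$;
\item $\det\nabla u=1$ and $e_3\cdot(\nabla u)^{-\top}\nabla m=0$ a.e.;
\item $\int_{(0,1)^3}\Phi(|\nabla u|)+|(\nabla u)^{-\top}\nabla m|^2\dd x\leq C$, where $C$ does not depend on $\Phi$.
\end{enumerate}
\end{lemma}

The idea is to flatten small cubes into wide tiles and to let $m$ rise inside the tiles. Each tile is then replaced by smaller overlapping tiles, and so on. The exponent $4$ comes from the following count. About $R^{-2}$ tiles of width $R$ cover a unit area. If they are images of cubes of side $r$, they contribute $r/R^2$ to $\int|\nabla m|^2$ and $R^2/r$ to $\int|\nabla u|^4$.

\begin{proof}
Replacing $\Phi(t)$ by $\max\{\Phi(t),t^4(1+\log t)^{-4}\}$, which satisfies the same hypotheses, we may assume that $\Phi(t)\geq c_pt^p$ for all $p<4$. In this proof $C$ denotes universal constants.

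\step{1 -- Ingredients}
\emph{The stretch function.} Let $\omega(t):=t^{-2}\sqrt{\Phi(t)}\leq1$ and $\kappa:=\big(1+\int_1^\infty\omega(t)\frac{\mathrm dt}t\big)^{-1}>0$. For $\sigma\geq1$ put
\[
\Lambda(\sigma):=\max\Big\{\sqrt\sigma,\ \frac{\kappa\sigma}{\omega(\sqrt\sigma)}\Big\}.
\]
Since $\omega$ is nonincreasing and $\Phi$ is nondecreasing, we have $\Lambda(1)=1$ and $\Lambda(\sigma)\leq\Lambda(\nu\sigma)\leq\nu^2\Lambda(\sigma)$ for $\nu\geq1$. Writing $\Lambda=\Lambda(\sigma)$ and using $\omega(\Lambda)\leq\omega(\sqrt\sigma)$, we also get
\begin{equation}\label{eq:Lambda}
\frac{\Phi(\Lambda)}{\sigma\Lambda^3}=\frac{\Lambda\,\omega(\Lambda)^2}\sigma\leq\frac1{\sqrt\sigma}+\kappa\,\omega(\sqrt\sigma),\qquad\frac\sigma{\Lambda^3}\leq\frac1{\sqrt\sigma},\qquad\frac\sigma\Lambda\leq\frac{\omega(\sqrt\sigma)}\kappa .
\end{equation}

\emph{A refinable partition of unity.} Let $\chi(z'):=(1-\max\{|z_1|,|z_2|,|z_1-z_2|\})_+$. This is the nodal basis function for the triangulation of $\R^2$ by the lines on which $z_1$, $z_2$ or $z_1-z_2$ is an integer. Put $N:=400$, $\nu_j:=N\chi(j/N)$ and $\mathcal J:=\{j\in\Z^2:\nu_j>0\}$. Then $\nu_j\in\{1,\dots,N\}$ for $j\in\mathcal J$, and nodal interpolation gives
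\begin{equation}\label{eq:refine}
\sum_{j\in\Z^2}\chi(z'-j)=1,\qquad\chi(z')=\sum_{j\in\mathcal J}\frac{\nu_j}N\chi(Nz'-j).
\end{equation}
Integrating the second identity, we find $\sum_{j\in\mathcal J}\nu_j=N^3$.

\emph{Disjoint cubes.} Let $D:=[-2,2]^3$. Let $c:\Z^2\to\{0,\dots,80\}$ enumerate the residue classes modulo $9\Z^2$, and put $a_j:=(j,9c(j))\in\R^3$. The cubes $a_j+2D$ are pairwise disjoint. For $j\in\mathcal J$ the cube $N^{-1}(a_j+2D)$ lies in the interior of $D$.

\emph{A flattening map.} Let $\eta$ be a smooth cut-off function that is supported in the interior of $2D$ and equals $1$ near $D$. The field $\operatorname{curl}\big(\eta\,(x_2x_3,-x_1x_3,0)\big)$ is divergence-free and equals $(x_1,x_2,-2x_3)$ on $D$. For $\mu\in[1,N^2]$ let $U_\mu$ be its flow at time $\log\mu$. Then $U_\mu$ is a volume-preserving diffeomorphism, $U_\mu=\id$ outside a compact subset of the interior of $2D$, $|\nabla U_\mu|\leq C$, and
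\begin{equation}\label{eq:flat}
U_\mu(\mu^{-1}z)=\diag(1,1,\mu^{-3})z\qquad\text{for }z\in D .
\end{equation}

\step{2 -- The deformations}
Consider words $\alpha=(j_0,j_1,\dots,j_k)$ with $j_0\in\Z^2$ and $j_1,\dots,j_k\in\mathcal J$. Write $|\alpha|:=k$ and $\alpha_i:=(j_0,\dots,j_i)$, and put
\[
\sigma_\alpha:=\nu_{j_1}\cdots\nu_{j_k},\qquad s_\alpha:=\sum_{i=0}^k\sigma_{\alpha_i},\qquad\Lambda_\alpha:=\Lambda(\sigma_\alpha),\qquad\mu_{\alpha j}:=\frac{\Lambda_{\alpha j}}{\Lambda_\alpha}\in[1,N^2].
\]
Define affine maps by $X_{(j)}z=T_{(j)}z:=a_j+z$ and
\[
X_{\alpha j}z:=X_\alpha\Big(\frac{a_j+\mu_{\alpha j}^{-1}z}N\Big),\qquad T_{\alpha j}z:=T_\alpha\Big(\frac{a_j+\diag(1,1,\mu_{\alpha j}^{-3})z}N\Big).
\]
For $|\alpha|=k$ we have $\nabla X_\alpha=N^{-k}\Lambda_\alpha^{-1}I$ and $\nabla T_\alpha=N^{-k}\diag(1,1,\Lambda_\alpha^{-3})$. We call $D_\alpha:=X_\alpha(D)$ a \emph{cell} and $D_\alpha^*:=T_\alpha(D)$ a \emph{tile} of generation $k$. The cells of one generation are disjoint, and $D_{\alpha j}\subseteq D_\alpha$. The same is true for the tiles.

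Let $U^\alpha(z):=N^{-1}\big(a_j+U_{\mu_{\alpha j}}(Nz-a_j)\big)$ on $N^{-1}(a_j+2D)$ for $j\in\mathcal J$, and $U^\alpha(z):=z$ elsewhere. Put $u_0:=\id$ and
\[
u_{k+1}:=T_\alpha\circ U^\alpha\circ X_\alpha^{-1}\quad\text{on }D_\alpha\text{ for }|\alpha|=k,\qquad u_{k+1}:=u_k\quad\text{elsewhere}.
\]
By induction and \eqref{eq:flat}, $u_k$ is a volume-preserving diffeomorphism of $\R^3$ that equals $T_\alpha\circ X_\alpha^{-1}$ on $D_\alpha$ for $|\alpha|=k$. In particular,
\begin{equation}\label{eq:uk}
\nabla u_k=\diag(\Lambda_\alpha,\Lambda_\alpha,\Lambda_\alpha^{-2})\quad\text{and}\quad|\nabla u_{k+1}|\leq C\Lambda_\alpha\qquad\text{on }D_\alpha .
\end{equation}
For $l\geq k$, the map $u_l$ sends $D_\alpha$ onto $D_\alpha^*$ and agrees with $u_k$ outside the cells of generation $k$. These cells and tiles have diameter at most $CN^{-k}$. Hence $u_k$ and $u_k^{-1}$ converge uniformly, and $u:=\lim u_k$ is a homeomorphism.

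\step{3 -- The scalar functions}
Let $\vartheta$ be smooth and nondecreasing with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[1,\infty)$. For $|\alpha|=k$ define
\[
f_\alpha(T_\alpha z):=N^{-k}\sigma_\alpha\,\chi(z')\vartheta(z_3)\quad(z\in\R^3),\qquad\varphi_k:=\sum_{|\alpha|=k}f_\alpha,\qquad m_k:=\varphi_k\circ u_k .
\]
The sum is locally finite, $|\nabla'f_\alpha|\leq C\sigma_\alpha$, and $0\leq\partial_3f_\alpha\leq C\sigma_\alpha\Lambda_\alpha^3\mathbf 1_{D_\alpha^*}$. Furthermore,
\[
f_{\alpha j}(T_\alpha z)=N^{-k}\sigma_\alpha\,\frac{\nu_j}N\chi(Nz'-j)\,\vartheta\big(\mu_{\alpha j}^3(Nz_3-9c(j))\big).
\]
The last factor is $0$ for $z_3\leq-2$ and $1$ for $z_3\geq2$. By \eqref{eq:refine}, the difference $\sum_{j\in\mathcal J}f_{\alpha j}-f_\alpha$ therefore vanishes outside $D_\alpha^*$. So $\varphi_{k+1}=\varphi_k$ outside the tiles of generation $k$. In particular, $\varphi_k=0$ for $z_3\leq-2$ and $\varphi_k=1$ for $z_3\geq722$, and $0\leq\varphi_k\leq1$ by monotonicity. On $D_\alpha^*$ only the differences that belong to $\alpha_0,\dots,\alpha_k$ contribute to $\varphi_{k+1}-\varphi_0$. Thus
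\[
|\nabla'\varphi_k|+|\nabla'\varphi_{k+1}|\leq Cs_\alpha\quad\text{and}\quad|\partial_3\varphi_k|\leq C\sigma_\alpha\Lambda_\alpha^3\qquad\text{on }D_\alpha^* .
\]
With \eqref{eq:uk} we obtain
\begin{equation}\label{eq:cell}
|\nabla u_k|\leq C\Lambda_\alpha,\qquad|\nabla m_k|\leq Cs_\alpha\Lambda_\alpha\qquad\text{on }D_\alpha .
\end{equation}
On $D_\alpha\setminus\bigcup_jD_{\alpha j}$ we have $(u_l,m_l)=(u_{k+1},m_{k+1})$ for all $l>k$, and $\partial_3\varphi_{k+1}$ vanishes on the image of this set. Hence on this set, for $l>k$,
\begin{equation}\label{eq:frame}
\begin{gathered}
|\nabla u_l|\leq C\Lambda_\alpha,\qquad|\nabla m_l|\leq Cs_\alpha\Lambda_\alpha,\\
|(\nabla u_l)^{-\top}\nabla m_l|\leq Cs_\alpha,\qquad e_3\cdot(\nabla u_l)^{-\top}\nabla m_l=0 .
\end{gathered}
\end{equation}
Outside the cells of generation $0$, \eqref{eq:frame} holds with $1$ in place of $s_\alpha$ and $\Lambda_\alpha$.

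\step{4 -- A summation estimate}
From now on, sums over $\alpha$ run over all words with a fixed first letter. We claim that for nonincreasing $\rho:[1,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:sum}
\sum_\alpha N^{-3|\alpha|}\frac{s_\alpha^2}{\sigma_\alpha}\rho(\sigma_\alpha)\leq C\Big(\rho(1)+\int_1^\infty\rho(t)\frac{\mathrm dt}t\Big).
\end{equation}
Choose letters $j_1,j_2,\dots$ independently, taking $j$ with probability $\nu_j/N^3$. A word $\alpha$ then has probability $N^{-3|\alpha|}\sigma_\alpha$. Let $\sigma_k$ and $s_k$ denote $\sigma_\alpha$ and $s_\alpha$ for the random word of length $k$, and let $\gamma:=\mathbb E[\sigma_1^{-2}]<1$. The left-hand side of \eqref{eq:sum} equals $\sum_k\mathbb E[(s_k/\sigma_k)^2\rho(\sigma_k)]$. By the Cauchy--Schwarz inequality and monotonicity,
\[
\Big(\frac{s_k}{\sigma_k}\Big)^2\rho(\sigma_k)\leq2\sum_{i=0}^k(k-i+1)^2\Big(\frac{\sigma_i}{\sigma_k}\Big)^2\rho(\sigma_i).
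\]
The factor $(\sigma_i/\sigma_k)^2$ is independent of $\sigma_i$ and has mean $\gamma^{k-i}$. So the left-hand side of \eqref{eq:sum} is at most $C\sum_i\mathbb E[\rho(\sigma_i)]$. With $\beta:=\gamma^{-1/4}>1$, Markov's inequality gives $\mathbb P(\sigma_i<\beta^i)\leq\beta^{2i}\gamma^i=\gamma^{i/2}$. Hence $\mathbb E[\rho(\sigma_i)]\leq\rho(\beta^i)+\gamma^{i/2}\rho(1)$, and summing over $i$ proves \eqref{eq:sum}.

\step{5 -- Conclusion}
We have $|D_\alpha|=64N^{-3|\alpha|}\Lambda_\alpha^{-3}$ and $s_\alpha\geq\sigma_\alpha$. Apply \eqref{eq:sum} to the three right-hand sides in \eqref{eq:Lambda}. By the choice of $\kappa$,
\begin{equation}\label{eq:three}
\sum_\alpha|D_\alpha|\Phi(\Lambda_\alpha)\leq C,\qquad\sum_\alpha|D_\alpha|s_\alpha^2\leq C,\qquad\sum_\alpha|D_\alpha|s_\alpha^2\Lambda_\alpha^2\leq\frac C{\kappa^2}.
\end{equation}
By \eqref{eq:cell} and \eqref{eq:frame}, $(u_k)$ is bounded in $W^{1,p}_{\mathrm{loc}}$ for all $p<4$, and $(m_k)$ is bounded in $H^1_{\mathrm{loc}}$. The cells of generation $k$ with a given first letter have total volume at most $64(\#\mathcal J/N^3)^k$, which tends to $0$. So outside a closed null set the sequence $(u_k,m_k)$ is locally eventually constant. Its limit $(u,m)$ has the asserted Sobolev regularity and satisfies \eqref{eq:frame}. This gives (b). Since $\Phi(Ct)\leq C^4\Phi(t)$ for $C\geq1$, the first two bounds in \eqref{eq:three} give (c) on the period cell $(0,9)^2\times(-2,722)$. Finally, conjugation with the map $x\mapsto(9x',724x_3-2)$ yields (a). It preserves (b), and it changes the bound in (c) by a universal factor.
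\end{proof}

\subsection{Insulating walls: proof of Proposition~\ref{P:walls}}\label{S:walls}
We first record a consequence of regular growth. Either $A(t)\geq ct^4$ or $B(t)\geq ct^2$ holds for some $c>0$ and all large $t$, or else there is $t_0\geq1$ such that
\begin{equation}\label{eq:mono}
t^{-4}A(t)\text{ and }t^{-2}B(t)\text{ are nonincreasing on }[t_0,\infty).
\end{equation}
In particular, \eqref{eq:mono} holds if (C2) fails.

\begin{proof}[Proof of Proposition~\ref{P:walls}]
As $h$ is fixed, we undo the rescaling of $x_3$. Thus we work on $O:=S\times(0,\frac h2)$ and write $\nabla$ for $\nabla_h$; integrals change only by a constant factor. Constants may depend on $W,h,y,n,\delta$, but not on the index $k$ below.

\step{1 -- Reduction to a periodic wall}
Fix a closed solid torus of revolution. Any bounded open set contains finitely many disjoint homothetic copies of it that fill a fixed fraction of its volume. By iteration, such copies fill the set up to an arbitrarily small volume. Approximating $n$ by a field that is constant on cubes, we thus find finitely many disjoint closed solid tori $\mathcal T_i\subseteq O$ and vectors $n_i\in\Sp$ with the following property. The field $n^*$ that equals $n_i$ on $\mathcal T_i$ and $e_3$ elsewhere satisfies $\|n^*-n\|_{L^2}\leq\delta/2$.

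Let $\Theta_i:\T^2\times[0,1]\to\mathcal T_i$ be a smooth embedding with $\Theta_i(\T^2\times\{0\})=\partial\mathcal T_i$. Let $\gamma_i:[0,1]\to\Sp$ be a smooth path from $e_3$ to $n_i$. Below we construct a small $\tau>0$, a homeomorphism $\hat u$ of $\T^2\times\R$, and a function $\hat m$ with values in $[0,1]$. They have the regularity stated in Lemma~\ref{L:block}, with $(\hat u,\hat m)=(\id,0)$ for $x_3\leq0$ and $(\hat u,\hat m)=(\id,1)$ for $x_3\geq2\tau$. Given these, we put $Z_i:=\Theta_i(\T^2\times[0,2\tau])$, $Z:=\bigcup_iZ_i$, and
\[
(\Psi,\tilde n):=\big(\Theta_i\circ\hat u\circ\Theta_i^{-1},\ \gamma_i\circ\hat m\circ\Theta_i^{-1}\big)\ \text{ on }Z_i,\qquad(\Psi,\tilde n):=(\id,n^*)\ \text{ elsewhere}.
\]
The traces match, so $\Psi$ and $\tilde n$ have the required regularity. On $Z_i$ the matrix $F:=P_h(\tilde n)\nabla(y\circ\Psi)$ arises from $\nabla\hat u$ by multiplication on both sides with bounded matrices that have bounded inverses. Hence there is $K\geq1$, independent of $(\hat u,\hat m)$, such that at corresponding points
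\begin{equation}\label{eq:K}
|F|\leq K|\nabla\hat u|,\qquad|\cof F|\leq K|\cof\nabla\hat u|,\qquad K^{-1}\leq\frac{\det F}{\det\nabla\hat u}\leq K .
\end{equation}
Likewise, $\mathcal F_h(\tilde y,\tilde n)\leq C\int|(\nabla\hat u)^{-\top}\nabla\hat m|^2\det\nabla\hat u$. It remains to make this integral, $\int_Zw(F)$ and $\tau$ arbitrarily small.

\step{2 -- Choice of the parameters}
Since (C1) fails, there are $F_k$ with $J_k:=\det F_k>0$ and $w(F_k)J_k/|F_k|^2\to0$. Put
\[
\lambda_k:=\max\{t_0,|F_k|\},\qquad w_k:=A(\lambda_k)+g(J_k),\qquad\e_k:=\sqrt{w_kJ_k}/\lambda_k .
\]
Then $w_k\leq Cw(F_k)$, so $\e_k\to0$. Moreover $w_k\geq\lambda_k^2\geq1$, whence $J_k\leq\e_k^2\to0$. By \eqref{eq:mono}, $B(\lambda_k)\leq C\lambda_k^2\leq Cw_k$. Fix $k$ so large that $\theta:=KJ_k\leq1$ and $\e_k<\frac12$, and write $\lambda:=\lambda_k$. Define $\ell$ and $\tau$ by
\begin{equation}\label{eq:tau}
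\frac1\ell:=\Big\lceil\frac{w_k}{\e_k\lambda}\Big\rceil,\qquad\tau:=\frac\ell\lambda,\qquad\text{so that}\qquad\frac{\e_k}{2w_k}\leq\tau\leq\frac{\e_k}{w_k}.
\end{equation}
By \eqref{eq:mono} and the failure of (C2), the function
\[
\Phi(t):=\frac{A(\lambda t)+B(\lambda t^2)}{A(\lambda)+B(\lambda)}
\]
satisfies the hypotheses of Lemma~\ref{L:block}; note that $\Phi(t)\leq\lambda^4(A(t)+B(t^2))$ for $t\geq t_0$. Let $(u,m)$ be the resulting pair.

\step{3 -- The wall}
Write $\xi:=(x'/\ell,x_3/\tau)$. Define $\hat m(x):=m(\xi)$ and
\[
\hat u(x):=\begin{cases}\diag(\ell,\ell,\theta\tau)\,u(\xi)&\text{if }0\leq x_3\leq\tau,\\ \big(x',\,\theta\tau+(2-\theta)(x_3-\tau)\big)&\text{if }\tau\leq x_3\leq2\tau,\\ x&\text{otherwise}.\end{cases}
\]
Since $1/\ell$ is an integer, this is a pair on $\T^2\times\R$ as required in Step~1. For $\tau<x_3<2\tau$ we have $\nabla\hat m=0$ and $w(F)\leq C$. For $0<x_3<\tau$, with $\nabla u$ evaluated at $\xi$,
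\begin{align*}
\nabla\hat u&=\diag(1,1,\theta/\lambda)\,\nabla u\,\diag(1,1,\lambda),\\
\cof\nabla\hat u&=\diag(\theta/\lambda,\theta/\lambda,1)\,(\cof\nabla u)\,\diag(\lambda,\lambda,1).
\end{align*}
Thus $|\nabla\hat u|\leq\lambda|\nabla u|$, $|\cof\nabla\hat u|\leq\lambda|\nabla u|^2$ and $\det\nabla\hat u=\theta$. By \eqref{eq:K} we have $J_k\leq\det F\leq K$, so that $g(\det F)\leq g(J_k)+C$. Using \eqref{eq:mono} and $|\nabla u|\geq1$, we obtain
\[
w(F)\leq C\big(A(\lambda|\nabla u|)+B(\lambda|\nabla u|^2)+g(J_k)\big)\leq Cw_k\Phi(|\nabla u|).
\]
Lemma~\ref{L:block}(c) and \eqref{eq:tau} now give $\int_Zw(F)\leq C\tau w_k\leq C\e_k$.

By Lemma~\ref{L:block}(b), the vertical compression does not increase the gradient in the deformed configuration:
\[
(\nabla\hat u)^{-\top}\nabla\hat m=\diag(\ell,\ell,\theta\tau)^{-1}(\nabla u)^{-\top}\nabla m=\ell^{-1}(\nabla u)^{-\top}\nabla m .
\]
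Therefore, again by Lemma~\ref{L:block}(c) and \eqref{eq:tau},
\[
\int_{\T^2\times\R}|(\nabla\hat u)^{-\top}\nabla\hat m|^2\det\nabla\hat u\leq\frac{C\theta\tau}{\ell^2}=\frac{C\theta}{\lambda^2\tau}\leq\frac{CJ_kw_k}{\lambda^2\e_k}=C\e_k .
\]
Since also $\tau\leq\e_k$, the proposition follows by taking $k$ large.
\end{proof}

\subsection{The dichotomy: proof of Theorem~\ref{T2}}\label{S:proofT2}

\begin{proof}[Proof of Theorem~\ref{T2}]\mbox{}

\step{1 -- The case in which (C1) or (C2) holds}
Condition (C1) implies (G1). Suppose that (C2) holds. If $A(t)\geq ct^4$ or $B(t)\geq ct^2$ for large $t$, then (G2) holds with a constant weight. Otherwise we have \eqref{eq:mono}. For a small $c>0$ put
\[
\omega(t):=\frac ct\sqrt{A(\sqrt t)+B(t)}\quad\text{for }t\geq t_0^2,\qquad\omega(t):=\omega(t_0^2)\quad\text{for }t<t_0^2 .
\]
This is a divergent weight by \eqref{eq:mono} and (C2). Since $|\cof F|\leq|F|^2$, the inequality in (G2) holds. By (C2), one of the functions $t^{-3}A(t)$ and $t^{-3/2}B(t)$ is unbounded as $t\to\infty$. Being eventually monotone, it tends to infinity. Hence $\inf_{t\geq1}t^{1/4}\omega(t)>0$.

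\step{2 -- The case in which both fail}
Part (b) follows from $\mathcal E_h\geq\mathcal W_h$ and Lemma~\ref{L:elastic}(a),(b). For (c), let $y_h$ be the smooth maps of Lemma~\ref{L:elastic}(c). For small $h$ apply Proposition~\ref{P:walls} to $(y_h,n)$ with $\delta=h^3$, and call the result $(\tilde y_h,\tilde n_h)$. Then $\tilde n_h\to n$ in $L^2$. The maps $y_h$ are uniformly bounded, since they are equi-Lipschitz and converge in $L^2$. The map $\tilde y_h$ has the same range as $y_h$ and agrees with it outside a set of measure at most $h^3$. Hence $\tilde y_h\to y$ in $L^2$. Moreover,
\[
\mathcal E_h(\tilde y_h,\tilde n_h)\leq\mathcal W_h(y_h,\tilde n_h)+h+\bar\e^2h^3\to\Eel(y,n).
\]
Together with (b) this proves (c).

For (a) we argue in the same way with $y_h(x):=(x',hx_3)$. Here $\mathcal W_h(y_h,\tilde n_h)\leq C$ by (W2), with $C$ independent of $n$. A limit $n\notin H^1(S;\Sp)$ contradicts the conclusion of Theorem~\ref{T1}(a). A limit $n\in H^1(S;\Sp)$ with $\frac{\bar\e^2}2\int_S|\nabla'n|^2>C$ contradicts that of Theorem~\ref{T1}(b).
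\end{proof}

\end{document}
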